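\documentclass[letterpaper,leqno,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[height=9.4in,width=5.95in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{{\rm i}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[First passage and the Airy$_1$ process]{A first-passage proof of the
path-integral formula for the \texorpdfstring{Airy$_1$}{Airy1} process}
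\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quastel and Remenik showed that the $n$-point distributions of the Airy$_1$
process, which are defined through an extended kernel, are also given by a
Fredholm determinant on $L^2(\rr)$. We give a short proof, trace class estimates
included. Splitting a Brownian path at its first passage above the barrier
yields an explicit factorization, so that no operator has to be inverted. We
then derive their other three theorems: H\"older continuity of the Airy$_1$ and
Airy$_2$ processes, the local Brownian limit, and the formula for the continuum
statistics.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{General background}

The Airy$_2$ process \cite{PS02} and the Airy$_1$ process \cite{Sas05,BFPS07}
describe the fluctuations of an interface in the Kardar-Parisi-Zhang class grown
from curved and from flat initial data, respectively. Their $n$-point
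distributions are Fredholm determinants of extended kernels, which act on $n$
copies of the line. This form is inconvenient when the points are close together
or when $n$ grows. For such questions one prefers a \emph{path-integral formula},
in which the determinant is taken on a single copy of the line.

For Airy$_2$ this formula goes back to Pr\"ahofer and Spohn \cite{PS02}, and
Prolhac and Spohn \cite[Appendix A]{PS11} derived it from the extended kernel for
every $n$. For Airy$_1$ it is the main theorem of Quastel and Remenik
\cite{QR13}. They used it to study the local behavior of the process and,
following \cite{CQR13}, the probability that it stays below a curve. It remains a
basic tool, see for instance \cite{CP26}. Abstract versions were given in
\cite[Theorem 3.3]{BCR15} and in an appendix to \cite{MQR21}. Recently Quastel and
Rodriguez \cite[Section 2.1]{QRo26} gave a compact form of the computation for the
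Airy line ensemble in a compactly supported potential.

All of these arguments split off a triangular factor $I+\sN$, made of heat kernels
or similar propagators, and then compute with its inverse. In \cite{QR13} the
inverse is expanded in a Neumann series, each term is expanded again by
inclusion-exclusion, and the result is resummed with a binomial identity and
telescoped. In \cite{QRo26} the Neumann series is matched term by term with the
expansion of a Feynman-Kac product. For Airy$_1$ there is also an analytic
difficulty, since the kernels become trace class only after conjugation. This is
handled in \cite{QR13} by two lemmas from \cite[Appendix A]{BFP07}, an estimate for
an intermediate operator, and a separate Brownian bridge estimate for the final
one.

In this article we replace the computation by the identity
\[
I-\sK=(I-\sC\sS)(I+\sN).
\]
Here $\sK$ is the extended kernel, $\sC$ is a column of Airy kernels, and $\sS$ is
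the row of first-passage operators of a Brownian motion. The identity expresses
the fact that a path which is above the barrier at time $t_j$ was above it for the
first time at some $t_i\le t_j$. The same decomposition shows that $\sS\sC$ is the
path-integral kernel. The analysis shortens along with the algebra. As $\sS$ is
bounded, only the individual heat and Airy kernels in $\sN$ and $\sC$ need to be
trace class, and this can be read off their contour integrals.

\subsection{Statement of the results}

Let
\[
h_t(u)=\frac{e^{-u^2/4t}}{\sqrt{4\pi t}}\quad(t>0),\qquad
b_t(u)=e^{2t^3/3+tu}\Ai(u+t^2)\quad(t\in\rr).
\]
The heat operator $e^{t\Delta}$ has kernel $h_t(x-y)$, and it is the identity for
$t=0$. It is the transition operator of a Brownian motion $W$ with diffusion
coefficient $2$. Put $B_t(x,y)=b_t(x+y)$. Thus $B_0(x,y)=\Ai(x+y)$, and $B_{-t}$ is
the kernel denoted by $e^{-t\Delta}B_0$ in \cite{QR13}. We write $P_a$ and
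$\bar P_a$ for multiplication by $\uno{x>a}$ and $\uno{x\le a}$.

The extended kernels of the two processes are
\begin{align*}
K_1^{\rm ext}(t,x;t',x')&=b_{t'-t}(x+x')-\uno{t<t'}\,h_{t'-t}(x-x'),\\
K_2^{\rm ext}(t,x;t',x')&=\int_\rr d\lambda\,\big(\uno{\lambda>0}-\uno{t<t'}\big)
e^{\lambda(t'-t)}\Ai(x+\lambda)\Ai(x'+\lambda).
\end{align*}
For $k=1,2$ and $t_1<\dots<t_n$, the Airy$_k$ process $\ca_k$ is defined by
\begin{equation}\label{eq:def}
\pp\big(\ca_k(t_i)\le x_i,\ i=1,\dots,n\big)=\det(I-\sK),\qquad
\sK_{ij}=P_{x_i}K_k^{\rm ext}(t_i,\cdot\,;t_j,\cdot)P_{x_j}.
\end{equation}
The determinant is the Fredholm series on $\{1,\dots,n\}\times\rr$. A Fredholm
series is unchanged when its kernel is transposed, or conjugated by a
multiplication operator. In particular both processes are reversible, as well as
stationary.

Our main purpose is to prove the following result, \cite[Theorem 1]{QR13}.

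\begin{thm}\label{thm:formula}
For all $t_1<\dots<t_n$ and $x_1,\dots,x_n\in\rr$,
\begin{multline}\label{eq:formula}
\pp\big(\ca_1(t_i)\le x_i,\ i=1,\dots,n\big)\\
=\det\!\big(I-B_0+\bar P_{x_1}e^{(t_2-t_1)\Delta}\bar P_{x_2}\dotsm
e^{(t_n-t_{n-1})\Delta}\bar P_{x_n}B_{t_1-t_n}\big)_{L^2(\rr)}.
\end{multline}
For every $\kappa>t_n-t_1$, the kernel added to $I$ becomes trace class when
multiplied by $e^{-\kappa(x-y)}$. The right side may be read either as a Fredholm
series or as the determinant defined by this trace class operator.
\end{thm}

\begin{rem}\mbox{}
\begin{enumerate}[label=\arabic*.]
\item We have corrected a misprinted index in the second heat kernel of
\cite[Theorem 1]{QR13}. The conjugation used there is $\kappa=2(t_n-t_1)$.
\item The whole proof is in Section \ref{sec:formula}. It uses only
\eqref{eq:def}, the contour integral for $\Ai$, and textbook properties of trace
class operators.
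\item Several ingredients are borrowed. Discarding a triangular factor and then
using cyclicity is the plan of \cite{PS11}. Writing the Airy part of the extended
kernel as a column times a row is done in \cite{QRo26}, which is the closest
argument we know. Weights that depend on the time index come from \cite{BFP07},
and the exponential weight on the line comes from \cite{QR13}. Kernels built from
hitting times are familiar from \cite{QR19,MQR21}. What we add is the use of first
passage to factor $I-\sK$ directly, and the resulting reduction of all estimates
to Lemma \ref{lem:trace}.
\end{enumerate}
\end{rem}

The remaining statements are Theorems 2, 3 and 4 of \cite{QR13}. For $\ca_1$ we
obtain all three from one trace norm inequality, Lemma \ref{lem:G}.

\begin{thm}\label{thm:holder}
Each of $\ca_1$ and $\ca_2$ has a version whose paths are H\"older continuous on
compact intervals, with every exponent $\gamma<\frac12$.
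\end{thm}

\begin{thm}\label{thm:local}
Fix $s\in\rr$. As $\ep\to0$, the finite-dimensional distributions of
$\ep^{-1/2}(\ca_1(s+\ep t)-\ca_1(s))$, $t>0$, converge to those of $W$ started at
$0$. This is also true with $s-\ep t$ in place of $s+\ep t$.
\end{thm}

Related and stronger results are now known through line ensembles, last passage
percolation and the KPZ fixed point \cite{CH14,Pim18,MQR21,SV21}. We do not use
these constructions.

For a continuous function $g$ on $[\ell,r]$ define
\[
\Lambda^g_{[\ell,r]}(x,y)=h_{r-\ell}(x-y)\,
\pp\big(W_t\le g(t)\text{ on }[\ell,r]\,\big|\,W_\ell=x,\,W_r=y\big).
\]
For $g\in H^1([\ell,r])$, the case treated in \cite{QR13}, this is the Feynman-Kac
kernel of the heat equation with absorption at $g$. (Transposing the kernel amounts
to reversing $g$ in time, so by reversibility the direction in which the equation
is solved does not matter below.)

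\begin{thm}\label{thm:cont}
For every continuous $g\colon[\ell,r]\to\rr$,
\[
\pp\big(\ca_1(t)\le g(t)\text{ for all }t\in[\ell,r]\big)
=\det\!\big(I-B_0+\Lambda^g_{[\ell,r]}B_{\ell-r}\big)_{L^2(\rr)}.
\]
The determinant has the same two readings as in Theorem \ref{thm:formula}, with
$\kappa=2(r-\ell)$.
\end{thm}

\section{Proof of the path-integral formula}\label{sec:formula}

We use three properties of the determinant \cite[Chapter 3]{Sim05}. It is
multiplicative on trace class perturbations of $I$. If $N$ is trace class and
nilpotent, then $\det(I+N)=1$. If $C$ is a trace class operator between two Hilbert
spaces and $S$ is a bounded operator in the opposite direction, then
$\det(I-CS)=\det(I-SC)$.

We also use a standard criterion. A kernel $\int dz\,f_z(x)g_z(y)$ is trace class
if the norms of the rank-one operators $f_z\otimes g_z$ are integrable, and the
integral of these norms bounds its trace norm $\|\cdot\|_1$. By Fubini's theorem
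its trace is then the integral of the kernel along the diagonal. Consequently its
determinant equals its Fredholm series.

The heat and Airy kernels have this form. With $\Gamma_\sigma=\sigma+\I\rr$,
\begin{equation}\label{eq:contour}
h_t(u)=\frac1{2\pi\I}\int_{\Gamma_\sigma}dz\,e^{tz^2-zu},\qquad
b_t(u)=\frac1{2\pi\I}\int_{\Gamma_\sigma}dz\,e^{z^3/3+tz^2-zu},
\end{equation}
where $\sigma$ is arbitrary in the first integral and $\sigma>-t$ in the second. The
second is the usual integral for $\Ai(u+t^2)$ with the variable shifted by $t$. Both
integrands have Gaussian decay along $\Gamma_\sigma$, so $b_t(u)=O(e^{-\sigma u})$
on $\rr$ for each $\sigma>-t$. Convolution with $h_s$ multiplies $e^{-zu}$ by
$e^{sz^2}$. This gives the known identity $h_s*b_t=b_{t+s}$, that is,
\begin{equation}\label{eq:group}
e^{s\Delta}B_t=B_te^{s\Delta}=B_{t+s}\qquad(s\ge0,\ t\in\rr).
\end{equation}

Fix $0\le t_1<\dots<t_n<\kappa$ and $x_1,\dots,x_n\in\rr$. We build the conjugations
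into the spaces
\[
\ch=L^2\big(\rr,e^{-2\kappa x}dx\big),\qquad
\ch_i=L^2\big((x_i,\infty),e^{2t_ix}dx\big).
\]
Extension by zero embeds each $\ch_i$ continuously in $\ch$. The projections are
bounded on $\ch$, and so is $e^{t\Delta}$, because $e^{-\kappa u}h_t(u)$ is
integrable.

\begin{lem}\label{lem:trace}
The following operators are trace class:
\[
N_{ij}=P_{x_i}e^{(t_j-t_i)\Delta}P_{x_j}\colon\ch_j\to\ch_i\quad(i<j),\qquad
C_i=P_{x_i}B_{-t_i}\colon\ch\to\ch_i.
\]
\end{lem}

\begin{proof}
By \eqref{eq:contour}, $N_{ij}$ is an integral of the rank-one kernels
$e^{-zx}e^{zy}$, $z\in\Gamma_\sigma$, against an integrable function of $z$. Each of
them has norm
\[
\big\|e^{(t_i-\sigma)x}\big\|_{L^2(x_i,\infty)}\,
\big\|e^{(\sigma-t_j)y}\big\|_{L^2(x_j,\infty)},
\]
which is finite if we choose $t_i<\sigma<t_j$. Likewise, the parts $y>0$ and $y\le0$
of $C_i$ are integrals of the kernels $e^{-zx}e^{-zy}$, with norms
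\[
\big\|e^{(t_i-\sigma)x}\big\|_{L^2(x_i,\infty)}\,
\big\|e^{(\kappa-\sigma)y}\big\|_{L^2(\rr_\pm)}.
\]
Choose $\sigma>\kappa$ for the first part and $t_i<\sigma<\kappa$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Set $t_0=0$ and $\Lambda_0=I$, and define bounded operators on $\ch$ by
\[
\Lambda_j=\Lambda_{j-1}e^{(t_j-t_{j-1})\Delta}\bar P_{x_j},\qquad
S_j=\Lambda_{j-1}e^{(t_j-t_{j-1})\Delta}P_{x_j}.
\]
Thus $\Lambda_j$ accounts for the Brownian paths with $W_{t_i}\le x_i$ for all
$i\le j$, and $S_j$ for those on which this inequality first fails at $i=j$. Sorting
paths by their first failure gives
\begin{equation}\label{eq:fp}
e^{t_j\Delta}=\Lambda_j+\sum_{i=1}^jS_ie^{(t_j-t_i)\Delta}.
\end{equation}
(Algebraically, the $i$th summand is
$\Lambda_{i-1}e^{(t_j-t_{i-1})\Delta}-\Lambda_ie^{(t_j-t_i)\Delta}$.)

Let $\sN$ be the strictly upper triangular matrix $(N_{ij})$, acting on
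$\bigoplus_i\ch_i$. Let $\sC\colon\ch\to\bigoplus_i\ch_i$ be the column $(C_i)$, and
$\sS\colon\bigoplus_j\ch_j\to\ch$ the row $(S_j)$. Then $\sN$ and $\sC$ are trace
class and $\sS$ is bounded.

Multiply \eqref{eq:fp} on the right by $P_{x_j}$. This kills $\Lambda_j$ and leaves
\[
e^{t_j\Delta}P_{x_j}=S_j+\sum_{i<j}S_iN_{ij}=\big[\sS(I+\sN)\big]_j.
\]
By \eqref{eq:group}, the $(i,j)$ entry of $\sC\sS(I+\sN)$ is therefore
$P_{x_i}B_{t_j-t_i}P_{x_j}$, which is the $(i,j)$ entry of $\sK+\sN$. In other words,
\begin{equation}\label{eq:factor}
I-\sK=(I-\sC\sS)(I+\sN).
\end{equation}
Hence $\sK$ is trace class and, $\sN$ being nilpotent,
\[
\det(I-\sK)=\det(I-\sC\sS)=\det(I-\sS\sC).
\]
The kernels of $\sK$ and $\sS\sC$ inherit rank-one representations from $\sN$ and
$\sC$, so the two outer determinants equal their Fredholm series.

Finally, multiply \eqref{eq:fp} with $j=n$ on the right by $B_{-t_n}$. By
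\eqref{eq:group} we get the identity of kernels $B_0=\Lambda_nB_{-t_n}+\sS\sC$.
Therefore
\begin{equation}\label{eq:general}
\pp\big(\ca_1(t_i)\le x_i,\ i=1,\dots,n\big)
=\det\!\big(I-B_0+\Lambda_nB_{-t_n}\big)_{\ch}.
\end{equation}
By stationarity it suffices to prove the theorem for $t_1=0$. In that case
\eqref{eq:general} is \eqref{eq:formula}, and the trace class assertion holds
because multiplication by $e^{-\kappa x}$ maps $\ch$ unitarily onto $L^2(\rr)$.
\end{proof}

\section{H\"older regularity and continuum statistics}

Fix $T>0$ and take $\kappa=2T$ in the definition of $\ch$. From now on $c$ is a
positive constant that may depend on $T$ and may vary between occurrences. We will
use the inequality \cite[Theorem 3.4]{Sim05}
\begin{equation}\label{eq:lip}
|\det(I-Q_1)-\det(I-Q_2)|\le\|Q_1-Q_2\|_1\,e^{\|Q_1\|_1+\|Q_2\|_1+1}.
\end{equation}
For a Borel set $E$ of paths $\omega\in C[0,T]$ define
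\[
G_E(x,y)=\ee_x\big[b_{-T}(W_T+y);\,W\in E\big],\qquad
\mu(E)=\int_\rr dx\,\big(e^{-7Tx}+e^{-9Tx}\big)\pp_x(W\in E),
\]
where the subscript $x$ means $W_0=x$. If $0\le t_1<\dots<t_n\le T$, then by the
Markov property and \eqref{eq:group} we can restate \eqref{eq:general} as
\begin{equation}\label{eq:event}
\pp\big(\ca_1(t_i)\le x_i\text{ for all }i\big)=\det(I-G_E),\qquad
E=\{\omega(t_i)>x_i\text{ for some }i\}.
\end{equation}

\begin{lem}\label{lem:G}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item As an operator on $\ch$, $\|G_E\|_1\le c\,\mu(E)^{1/2}$.
\item Suppose that $E$ and $E_1,E_2,\dots$ are contained in $\{\max\omega>m\}$ for
some $m\in\rr$, and that $\uno{E_k}\to\uno{E}$ $\mu$-almost everywhere. Then
$G_{E_k}$ and $G_E$ are trace class and $\|G_{E_k}-G_E\|_1\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:contour},
\[
G_E(x,y)=\frac1{2\pi\I}\int_{\Gamma_\sigma}dz\,e^{z^3/3-Tz^2}\,
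\ee_x\big[e^{-zW_T};\,W\in E\big]\,e^{-zy}.
\]
As in Lemma \ref{lem:trace}, take $\sigma=5T/2$ for $y>0$ and $\sigma=3T/2$ for
$y\le0$. By Cauchy-Schwarz the expectation has modulus at most
$c\,e^{-\sigma x}\pp_x(W\in E)^{1/2}$, so its norm in $\ch$ is at most
$c\,\mu(E)^{1/2}$. This proves (a).

For (b), note that $\mu(\max\omega>m)<\infty$, since
$\pp_x(\max_{[0,T]}W>m)\le e^{-(m-x)^2/4T}$ for $x\le m$. Now write
$G_{E_k}-G_E=G_{E_k\setminus E}-G_{E\setminus E_k}$ and use (a) and dominated
convergence.
\end{proof}

\begin{lem}\label{lem:two}
Let $\ca$ be $\ca_1$ or $\ca_2$. There is a $c>0$ such that, for all $a\in\rr$ and
$t,\delta\in(0,1]$,
\[
\pp\big(\ca(0)\le a,\ \ca(t)>a+\delta\big)
\le\exp\!\big(ce^{c|a|}-\delta^2/8t\big).
\]
\end{lem}

\begin{proof}
Take $T=1$, so that $\kappa=2$, and let $a'=a+\delta$. By \eqref{eq:lip} it is enough
to find operators $Q,Q'$ on $\ch$ such that
\[
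\pp(\ca(0)\le a)=\det(I-Q),\qquad \pp(\ca(0)\le a,\,\ca(t)\le a')=\det(I-Q-Q'),
\]
and
\begin{equation}\label{eq:QQ}
\|Q\|_1\le ce^{c|a|},\qquad\|Q'\|_1\le ce^{c|a|}e^{-\delta^2/8t}.
\end{equation}

For $\ca_1$ we use \eqref{eq:event}, with $Q=G_{\{\omega(0)>a\}}$ and
$Q'=G_{\{\omega(0)\le a,\,\omega(t)>a'\}}$. For $x\le a$ we have
$\pp_x(W_t>a')\le e^{-\delta^2/4t}e^{-(a-x)^2/4}$, so \eqref{eq:QQ} follows from
Lemma \ref{lem:G}(a).

For $\ca_2$ we repeat the factorization \eqref{eq:factor}. Let
\begin{align*}
L_s(x,y)&=\int_0^\infty d\lambda\,e^{-s\lambda}\Ai(x+\lambda)\Ai(y+\lambda),\\
M_t(x,y)&=\int_\rr d\lambda\,e^{t\lambda}\Ai(x+\lambda)\Ai(y+\lambda)
=e^{t^3/12-t(x+y)/2}h_t(x-y),
\end{align*}
where the last equality is \cite[Lemma 2.6]{Oko02}. Evaluating
$h_t*b_{-t/2}=b_{t/2}$ at $x+\lambda-t^2/4$ gives
$M_t\Ai(\cdot+\lambda)=e^{t\lambda}\Ai(\cdot+\lambda)$, and hence $L_sM_t=L_{s-t}$.
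With $L^2(a,\infty)\oplus L^2(a',\infty)$ in place of $\bigoplus_i\ch_i$, put
\[
\sN=\begin{pmatrix}0&P_aM_tP_{a'}\\0&0\end{pmatrix},\qquad
\sC=\begin{pmatrix}P_aL_0\\P_{a'}L_t\end{pmatrix},\qquad
\sS=\big(P_a,\ \bar P_aM_tP_{a'}\big).
\]
Then $\sS(I+\sN)=(P_a,\,M_tP_{a'})$, so \eqref{eq:factor} holds for the extended
kernel of $\ca_2$ at times $0$ and $t$.

The operator $\sN$ is trace class by \eqref{eq:contour} with $\sigma=0$. The kernel
$\Ai(x+\lambda)\Ai(y+\lambda)$ has norm at most $ce^{-a-3\lambda}$ from $\ch$ to
$L^2(a,\infty)$, so $\|P_aL_s\|_1\le ce^{-a}$ for all $a\in\rr$ and $s\ge0$. The first
entry of $\sS$ has norm $e^{-2a}$. The kernel of the second is supported on
$y>a'$, $y-x>\delta$, so by Young's inequality and Cauchy-Schwarz its norm is at most
\[
e^{t^3/12-(2+t)a'}\int_\delta^\infty du\,e^{(2+t/2)u}h_t(u)
\le ce^{c|a|}e^{-\delta^2/8t}.
\]
As before, the two-point distribution equals $\det(I-\sS\sC)$. Hence $Q=P_aL_0$ and
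$Q'=\bar P_aM_tP_{a'}L_t$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
The variables $2\ca_1(0)$ and $\ca_2(0)$ have the GOE and GUE Tracy-Widom
distributions \cite{FS05,PS02}. In both cases there is therefore an $\eta>0$ with
$\pp(|\ca(0)|>R)\le e^{-\eta R^{3/2}}$ for large $R$ \cite[Theorem 1.3]{RRV11}. As in
\cite{QR13}, we truncate at a level that depends on $t$.

Fix $\gamma\in(0,\frac12)$. With $c$ as in Lemma \ref{lem:two}, choose $\theta>0$ so
that $c\theta<1-2\gamma$. For $0<t<1$ let $\delta=t^\gamma$ and $R=\theta\log(1/t)$.
If $|\ca(0)|\le R$ and $\ca(t)-\ca(0)>2\delta$, then the event in Lemma
\ref{lem:two} occurs for some $a\in\delta\mathbb{Z}$ with $|a|\le R+1$. Hence
\[
\pp\big(\ca(t)-\ca(0)>2t^\gamma\big)\le\pp(|\ca(0)|>R)
+(2R+3)\,t^{-\gamma}\exp\!\big(ce^ct^{-c\theta}-\tfrac18t^{2\gamma-1}\big).
\]
Both terms tend to zero faster than any power of $t$. By reversibility and
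stationarity,
\[
\pp\big(|\ca(s+t)-\ca(s)|>2t^\gamma\big)=O(t^2)\qquad\text{uniformly in }s.
\]
By Borel-Cantelli, almost surely and for all large $k$, the increments of $\ca$
between neighboring points of $2^{-k}\mathbb{Z}$ in a given compact interval are at
most $2^{1-k\gamma}$ in absolute value. Kolmogorov's chaining argument shows that
$\ca$ is $\gamma$-H\"older on the dyadic rationals of the interval. The last display
also gives continuity in probability, so the continuous extension is a version of
$\ca$. This extension does not depend on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
We may assume that $[\ell,r]=[0,T]$. As in \cite{CQR13,QR13}, we refine a dyadic mesh.
Let $E_k$ be the set of paths that exceed $g$ at some point of
$2^{-k}T\mathbb{Z}\cap[0,T]$. These sets increase to the set $E$ of paths that exceed
$g$ somewhere, and $E\subset\{\max\omega>\min g\}$. By Lemma \ref{lem:G}(b) and
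\eqref{eq:lip}, $\det(I-G_{E_k})\to\det(I-G_E)$. By \eqref{eq:event} and the
continuity of $\ca_1$, this limit is also $\pp(\ca_1\le g\text{ on }[0,T])$. Finally,
$G_E=B_0-\Lambda^g_{[0,T]}B_{-T}$ by \eqref{eq:group}.
\end{proof}

\section{Local Brownian limit of \texorpdfstring{Airy$_1$}{Airy1}}

As in \cite[Section 4]{QR13}, we condition on the value of the process at the base
point by differentiating the determinant. Since \eqref{eq:event} allows the first
time to be positive, we can place the base point at time $1$. The derivative is then
a rank-one operator with a smooth kernel, and no delta function appears.

We take $T=2$, so that $\kappa=4$. The map $\Phi(G)=\det(I-G)$ is Fr\'echet
differentiable on the trace class \cite[Chapter 5]{Sim05}. Its derivative
$\Phi'(G)[X]=\frac1{2\pi\I}\oint d\zeta\,\zeta^{-2}\Phi(G+\zeta X)$ is continuous in
$(G,X)$ by \eqref{eq:lip}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
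By stationarity and reversibility it is enough to prove the first statement, with
$s=1$. Fix $0<t_1<\dots<t_n$ and let $\ep\le1/t_n$. For $a\in\rr$ and $\bx\in\rr^n$,
let $G_\ep(a,\bx)$ be the operator $G_E$ for
\begin{equation}\label{eq:Eep}
E=\{\omega(1)>a\}\cup\{\omega(1+\ep t_i)>x_i\text{ for some }i\}.
\end{equation}
It is continuous in $(a,\bx)$ in trace norm by Lemma \ref{lem:G}(b), and by
\eqref{eq:event}
\[
D_\ep(a,\bx):=\pp\big(\ca_1(1)\le a,\ \ca_1(1+\ep t_i)\le x_i\text{ for all }i\big)
=\Phi\big(G_\ep(a,\bx)\big).
\]
For $a<a'$, the Markov property, \eqref{eq:group} and Brownian scaling give
\begin{gather*}
G_\ep(a,\bx)-G_\ep(a',\bx)=\int_a^{a'}du\,h_1(\cdot-u)\otimes\phi_\ep(u,\bx),\\
\phi_\ep(u,\bx)=\ee_0\big[b_{-1-\ep t_n}(u+\sqrt\ep\,W_{t_n}+\cdot\,);\
u+\sqrt\ep\,W_{t_i}\le x_i\text{ for all }i\big].
\end{gather*}
The map $u\mapsto h_1(\cdot-u)$ is continuous into $\ch$. For $\tau\in[1,2]$ we have
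$e^{4u}|b_{-\tau}(u)|\le ce^{-|u|}$, by \eqref{eq:contour} with $\sigma=3$ and
$\sigma=5$. So $(\tau,v)\mapsto b_{-\tau}(v+\cdot)$ is continuous into the dual space
$\ch^*=L^2(\rr,e^{8y}dy)$, with norm at most $ce^{-4v}$. By dominated convergence
$\phi_\ep$ is continuous into $\ch^*$. It follows that
\begin{equation}\label{eq:deriv}
\partial_aD_\ep(a,\bx)
=-\Phi'\big(G_\ep(a,\bx)\big)\big[h_1(\cdot-a)\otimes\phi_\ep(a,\bx)\big],
\end{equation}
and that this is continuous in $(a,\bx)$. The same computation without the
constraints $\bx$ shows that $\ca_1(1)$ has the density
\[
f(a)=-\Phi'\big(G_{\{\omega(1)>a\}}\big)\big[h_1(\cdot-a)\otimes b_{-1}(a+\cdot)\big].
\]

For almost every $a$, \eqref{eq:deriv} equals $f(a)$ times the conditional
distribution function at $\bx$ of $(\ca_1(1+\ep t_i))_{i\le n}$ given $\ca_1(1)=a$.
This holds first for rational $\bx$, and then for all $\bx$ by right continuity. Fix
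$y_1,\dots,y_n\in\rr$, and let $q_\ep(a)$ be the value of \eqref{eq:deriv} at
$x_i=a+\sqrt\ep\,y_i$. Then $0\le q_\ep\le f$ and
\[
\pp\big(\ca_1(1+\ep t_i)-\ca_1(1)\le\sqrt\ep\,y_i\text{ for all }i\big)
=\int_\rr da\,q_\ep(a).
\]

Now let $\ep\to0$, with $a$ fixed and this choice of $\bx$. The indicator of
\eqref{eq:Eep} tends to $\uno{\omega(1)>a}$ whenever $\omega(1)\ne a$, so
$G_\ep(a,\bx)\to G_{\{\omega(1)>a\}}$ by Lemma \ref{lem:G}(b). By dominated
convergence, $\phi_\ep(a,\bx)\to p\,b_{-1}(a+\cdot)$ in $\ch^*$, where
\[
p=\pp_0\big(W_{t_i}\le y_i\text{ for all }i\big).
\]
Hence $q_\ep(a)\to pf(a)$. Since $0\le q_\ep\le f$, we conclude that
$\int_\rr da\,q_\ep(a)\to p$.
\end{proof}

\end{document}
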